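\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Arity Hierarchies for Inclusion Logic and\\ Fixed Point Logic on Ordered Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dom}{\mathtt{Dom}}
\newcommand{\Ker}{\mathtt{Ker}}
\newcommand{\Err}{\mathtt{Err}}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\tuple}{\vec}
\newcommand{\gfp}{\mathsf{gfp}}
\newcommand{\lfp}{\mathsf{lfp}}
\newcommand{\INCL}{\mathrm{FO}(\subseteq)}
\newcommand{\INC}[1]{\mathrm{FO}(\subseteq_{#1})}
\newcommand{\NFP}{\mathrm{NFP}}
\newcommand{\LFP}{\mathrm{LFP}}
\newcommand{\PTIME}{\mathsf{PTIME}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\XP}{\mathsf{XP}}
\newcommand{\FPT}{\mathsf{FPT}}
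\newcommand{\AW}{\mathsf{AW}[*]}
\newcommand{\Wone}{\mathsf{W}[1]}
\newcommand{\up}[1]{\langle #1\rangle}

\begin{document}
\maketitle

\begin{abstract}
We prove that the arity hierarchy of Inclusion Logic formulas with two free variables is strict at every level on ordered finite models, even with arbitrary built-in relations. More generally, we extend Grohe's arity hierarchy to ordered models for Datalog and for negation-free fixed point logic with nesting, parameters and counting. The proof rests on an Ehrenfeucht-Fra\"iss\'e game that ignores the built-in relations and is nevertheless sound for them. For sentences of Inclusion Logic we characterize the collapse of the ordered hierarchy in complexity-theoretic terms, and we show that either outcome would settle an open problem about complexity classes.
\end{abstract}

\section{Introduction}

Inclusion Logic \cite{galliani12}, $\INCL$, adds inclusion dependencies to First Order Logic with Team Semantics. Galliani and Hella \cite{gh13} showed that its sentences have the expressive power of Positive Greatest Fixed Point Logic. By the theorem of Immerman \cite{immerman86} and Vardi \cite{vardi82}, it therefore captures $\PTIME$ on ordered finite models, and they proposed to study its fragments from this point of view.

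The most natural fragments are the logics $\INC{k}$, in which inclusion atoms have arity at most $k$. They correspond to bounding the arity of the relations defined by a fixed point. On unordered models this resource is well understood. The arity hierarchy is infinite for Datalog \cite{ac89}, also with inequality \cite{afrati97}. Grohe \cite{grohe96} proved that it is strict on graphs for transitive closure logic and for the usual fixed point logics, and Hannula \cite{hannula14} adapted his proof to Inclusion Logic.

The proofs of Grohe and Hannula use automorphisms, so they say nothing about ordered models, which is where these logics capture $\PTIME$. There is a real obstacle here. Imhof \cite{imhof96} showed that strictness of the ordered hierarchy for Least Fixed Point Logic, $\LFP$, would separate $\mathsf{LOGSPACE}$ from $\PTIME$, and that its collapse would separate $\PTIME$ from $\PSPACE$. Hannula left the ordered case of Inclusion Logic open. He asked whether strictness or collapse has consequences of this kind, and whether the fragments can be related to the degree hierarchy within $\PTIME$. It is known that a $(k+1)$-ary inclusion atom cannot be defined from $k$-ary ones \cite{hlv23}, but in that result the number of free variables grows with $k$.

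In this paper we settle the ordered problem for formulas. For every $k\ge 1$ we give a formula of $\INC{k+1}$, with two free variables and over the empty signature, that is not equivalent to any formula of $\INC{k}$ on ordered finite models (Theorem \ref{inc-strict}). The $k$-ary formula may use arithmetic or any other built-in relations. If the signature has a binary function symbol, then one free variable is enough (Theorem \ref{unary}).

The lower bound holds for a much stronger logic. Its formulas may nest simultaneous least and greatest fixed points of arity $k$, and they may use parameters, counting quantifiers and arbitrary built-in relations. The one further restriction is that negation applies only to built-in relations and equality. We show that this logic cannot express a simple $(k+1)$-ary reachability property of directed graphs (Theorem \ref{fp-strict}). Thus Grohe's hierarchy survives on ordered models for Datalog and for the negation-free transitive closure and fixed point logics (Corollary \ref{datalog}).

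Our main tool is a transfer theorem (Theorem \ref{transfer}). It says that an existential game, played on two \emph{unordered} models, gives arity lower bounds that hold over \emph{all} built-in relations, with no loss in the arity. It also implies that built-in relations and counting never lower the arity needed for a negation-free definition of a constraint satisfaction problem (Theorem \ref{csp}).

The game combines the existential pebble game \cite{kv95} with the arity restriction in Grohe's games \cite{grohe96}. Its soundness proof uses Razborov's approximation method \cite{razborov85}, on the test inputs familiar from lifting theorems \cite{rm99,ggks20}; see \cite{co23} for the monotone complexity of constraint satisfaction. Those results concern circuit size and depth, as do the trade-offs of \cite{gmrs24,rezende25}, and neither measure detects the separation that we need. Formulas without any recursion already give circuits of every polynomial size, and our separating properties have monotone circuits of polynomial size and depth $O(\log^2 n)$. The new step is to charge the approximation error once for each fixed point, rather than once for each stage, and then to absorb this error into the parameters of the fixed point.

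Sentences of Inclusion Logic may negate their input relations, and we do not decide whether their ordered hierarchy is infinite. We do answer Hannula's question about it. We characterize its collapse by a fixed polynomial time bound (Theorem \ref{sentences}). It follows that non-collapse implies $\Wone\ne\XP$, while collapse implies both $\PTIME\ne\PSPACE$ and $\FPT\ne\AW$ (Corollary \ref{consequences}).

\section{Preliminaries}

All models are finite and nonempty, and all signatures are finite. We write $A\to B$ if there is a homomorphism from $A$ to $B$.

\subsection{Inclusion Logic}

A \emph{team} $X$ on a model $M$ is a set of assignments with a common domain. For a tuple $\tuple t$ of terms, $X(\tuple t)$ is the set of values that $\tuple t$ takes in $X$. The formulas of $\INCL$ are built from first-order literals and \emph{inclusion atoms} $\tuple t\subseteq\tuple t'$, where $|\tuple t|=|\tuple t'|$, by $\land$, $\lor$, $\exists$ and $\forall$. The \emph{arity} of the atom is $|\tuple t|$. We use the lax semantics.

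\begin{definition}
The relation $M\models_X\phi$ is given by the following clauses.
\begin{itemize}
\item A literal holds in $X$ if it holds under every $s\in X$.
\item $\tuple t\subseteq\tuple t'$ holds in $X$ if $X(\tuple t)\subseteq X(\tuple t')$.
\item $\psi\land\theta$ holds in $X$ if both conjuncts do.
\item $\psi\lor\theta$ holds in $X$ if $X=Y\cup Z$, where $\psi$ holds in $Y$ and $\theta$ in $Z$.
\item $\exists v\,\psi$ holds in $X$ if there are nonempty sets $H(s)\subseteq\dom(M)$ such that $\psi$ holds in $\{s[a/v]:s\in X,\ a\in H(s)\}$.
\item $\forall v\,\psi$ holds in $X$ if $\psi$ holds in $\{s[a/v]:s\in X,\ a\in\dom(M)\}$.
\end{itemize}
A sentence is true if it holds in the team $\{\emptyset\}$.
\end{definition}

We will use the following results in Section \ref{sec:sentences}. The arity bound in (b) can be read off the translation in \cite{gh13}.

\begin{theorem}[\cite{gh13}]\label{gh}
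(a) A class of ordered models is definable by an $\INCL$-sentence if and only if it is in $\PTIME$.

(b) If $\eta(R,\tuple x)$ is first-order and positive in the $k$-ary symbol $R$, then $\exists\tuple z\,[\gfp_{R,\tuple x}\,\eta]\tuple z$ is equivalent to a sentence of $\INC{k}$.
\end{theorem}

\subsection{Negation-Free Fixed Point Logic}

Let $\tau$ be a relational signature of \emph{input} symbols, all of positive arity, and let $\sigma$ be a disjoint signature of \emph{built-in} symbols. If $M$ is a $\sigma$-model and $D$ is a $\tau$-model with the same domain, then $(M,D)$ is their common expansion.

\begin{definition}
The logic $\NFP^k$ is generated from $\sigma$-literals (including equalities and inequalities), $\tau$-atoms, and atoms $S\tuple t$ with $S$ a relation variable of arity at most $k$, by the following operations:
\begin{enumerate}
\item $\land$, $\lor$, $\exists$ and $\forall$;
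\item the counting quantifier $\#\tuple x\,\psi\ge\#\tuple y\,\chi$, where $\chi$ is a first-order $\sigma$-formula; it says that at least as many tuples satisfy $\psi$ as satisfy $\chi$;
\item applying to a tuple of terms one component of the least or the greatest simultaneous fixed point of a system $S_1\tuple x_1\leftarrow\psi_1,\ldots,S_n\tuple x_n\leftarrow\psi_n$.
\end{enumerate}
In all cases the formulas may have further free variables, and the $\psi$'s may have further free relation variables.
\end{definition}

Thus $\NFP^k$ contains Datalog with intensional predicates of arity at most $k$ and with arbitrary, possibly negated, built-in predicates. It also contains negation-free transitive closure logic on $k$-tuples.

\subsection{From Inclusion Atoms to Fixed Points}

The translation of $\INCL$ into fixed point logic in \cite{gh13} does not preserve arity. We use instead one relation variable for each inclusion atom, as R\"onnholm \cite{ronnholm18} does in his translation into Existential Second Order Logic.

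\begin{lemma}\label{translation}
For every $\INC{k}$-formula $\phi(\tuple x)$ over $\sigma$ there is an $\NFP^k$-sentence $\phi^\diamond$, with one input symbol $R$, such that for all $M$ and all teams $X$ with domain $\tuple x$,
\[
(M,X(\tuple x))\models\phi^\diamond\iff M\models_Y\phi\text{ for some nonempty }Y\subseteq X.
\]
The sentence $\phi^\diamond$ is a first-order statement about the greatest fixed point of a single first-order system.
\end{lemma}

\begin{proof}
For the $i$-th occurrence $\iota_i$ of an inclusion atom, say $\tuple t_i\subseteq\tuple t_i'$, take a relation variable $S_i$ of arity $|\tuple t_i|$. For a subformula occurrence $\psi$, let $\psi^S$ be the result of replacing each $\iota_i$ by $S_i\tuple t_i$. Put $\rho_\phi:=R\tuple x\land\phi^S$. If $\theta$ is an immediate subformula of $\psi$, put $\rho_\theta:=\rho_\psi\land\theta^S$ when $\psi$ is a conjunction or a disjunction, and $\rho_\theta:=(\exists v\,\rho_\psi)\land\theta^S$ when $\psi$ is $\exists v\,\theta$ or $\forall v\,\theta$. Let $\phi^\diamond$ be $\exists\tuple x\,\rho_\phi$, evaluated at the greatest fixed point of the system
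\[
S_i\tuple z\leftarrow\exists\tuple v\,(\rho_{\iota_i}\land\tuple z=\tuple t_i'),
\]
where $\tuple z$ is new and $\tuple v$ lists the variables of $\phi$.

Suppose that a nonempty $Y\subseteq X$ satisfies $\phi$. Let $Y_\psi$ be the teams that witness this, and put $S_i:=Y_{\iota_i}(\tuple t_i')$. By induction from the atoms, every $s\in Y_\psi$ satisfies $\psi^S$. By induction from the root, it also satisfies $\rho_\psi$. Hence $(S_i)_i$ is contained in its image under the system, and so in the greatest fixed point. By monotonicity, $\phi^\diamond$ holds.

Conversely, let $(S_i)_i$ be the greatest fixed point, and let $Y_\psi$ be the team defined by $\rho_\psi$. Since $\rho_\psi$ implies $\psi^S$, these teams obey the clauses for literals, connectives and quantifiers. Moreover $Y_{\iota_i}(\tuple t_i)\subseteq S_i=Y_{\iota_i}(\tuple t_i')$. So $Y_\phi\subseteq X$ satisfies $\phi$, and $\phi^\diamond$ says that it is nonempty.
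\end{proof}

For a sentence $\phi$ we omit the conjunct $R\tuple x$, and then $\phi^\diamond$ is equivalent to $\phi$.

\section{An EF Game for Ordered Models}\label{sec:game}

\begin{definition}
Let $A$ and $B$ be $\tau$-models and let $k,w,h\in\mathbb N$. A \emph{position} of the game $G^k_{w,h}(A,B)$ is a sequence $\pi=(p_0,\ldots,p_j)$ of partial maps from $A$ to $B$ with $\emptyset=p_0\subseteq\cdots\subseteq p_j$ and $j\le h$. Its \emph{height} is $j$ and its \emph{top} is $p_j$. The initial position is $(\emptyset)$. Spoiler has two kinds of moves.
\begin{description}
\item[Extension:] If $j<h$, Spoiler chooses $U\subseteq\dom(A)$ with $|U|\le w$. Duplicator chooses $q\supseteq p_j$ with domain $\dom(p_j)\cup U$. The next position is $(\pi,q)$.
\item[Return:] Spoiler chooses $i<j$ and $K\subseteq\dom(p_j)$ with $|K|\le k$. The next position is $(p_0,\ldots,p_i,\;p_i\cup(p_j\restriction K))$.
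\end{description}
Spoiler wins as soon as the top is not a partial homomorphism. A position is \emph{safe} if Duplicator can prevent this forever, starting from it. Duplicator \emph{wins} the game if the initial position is safe.
\end{definition}

A return corresponds to a recursive call. The parameters $p_i$ of the fixed point are kept, together with $k$ further elements. We will prove the following.

\begin{theorem}\label{transfer}
For every $\NFP^k$-sentence $\phi$ there are $w$ and $h$ with the following property. Suppose that Duplicator wins $G^k_{w,h}(A,B)$. Then for every sufficiently large $\sigma$-model $M$ there are $\tau$-models $D$ and $D'$ on $\dom(M)$ such that $A\to D$, $D'\to B$, and
\[
(M,D)\models\phi\;\Longrightarrow\;(M,D')\models\phi.
\]
\end{theorem}

\subsection{Sections, Colourings and Expressions}

Fix $A$ and $B$, which we identify with their domains, and let $V=A\times\{1,\ldots,m\}$ for a large $m$. A \emph{section} is a function $f:A\to\{1,\ldots,m\}$, viewed as a subset of $V$. A \emph{partial section} is a subset of a section. A \emph{colouring} is a function $g:V\to B$. For a partial section $\alpha$, we write $g[\alpha]$ for the partial map $a\mapsto g(a,\alpha(a))$ from $A$ to $B$.

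We define $\tau$-models $D_f$ and $D^g$ on $V$. Let $\tuple v$ be a tuple from $V$, and let $\tuple a$ be its projection to $A$. Then $R\tuple v$ holds in $D_f$ if $\tuple a\in R^A$ and all entries of $\tuple v$ lie in $f$. It holds in $D^g$ if $\tuple a\in R^A$ and $g(\tuple v)\in R^B$. Clearly $A\to D_f$ and $D^g\to B$.

To get rid of the built-in relations, we pass to propositional formulas.

\begin{definition}
The \emph{expressions} of depth $0$ are the constants $0$ and $1$, the input variables $R\tuple v$, and the recursion variables $Z$. Further expressions are formed by two operations, each of which increases the maximal depth by one.
\begin{enumerate}
\item The \emph{gate} $\Th_\theta(e_i:i\in I)$ is true if at least $\theta$ of the $e_i$ are true.
\item The \emph{system} $[\lambda\;Z_1=e_1,\ldots,Z_s=e_s]$, with $\lambda\in\{\lfp,\gfp\}$, binds $Z_1,\ldots,Z_s$. Its stage $0$ is empty if $\lambda=\lfp$, and is $\{Z_1,\ldots,Z_s\}$ if $\lambda=\gfp$. Stage $t+1$ consists of the $Z_i$ for which $e_i$ is true under stage $t$. The system is true if $Z_1$ belongs to stage $s$, which is the fixed point.
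\end{enumerate}
We write $e(D,\nu)$ for the value of $e$ on the $\tau$-model $D$ when $\nu$ is the set of true free recursion variables. This value is monotone in $\nu$.
\end{definition}

For the rest of the section, fix $\tau$, natural numbers $k$ and $c$, and $0<\varepsilon<1$. An expression is \emph{$m$-bounded} if each of its gates has at most $m^c$ arguments, and each of its systems has at most $m^{k+1-\varepsilon}$ equations.

\subsection{Sunflowers}

For a set $T$ of partial sections, let $\up{T}$ be the set of sections that contain a member of $T$. Let $\mu_\gamma$ be the uniform probability measure on the sections that contain $\gamma$. If $\beta\supseteq\gamma$, then $\mu_\gamma(\up{\{\beta\}})=m^{-|\beta\setminus\gamma|}$.

Put $\ell=\lceil\log_2 m\rceil^2$. A partial section $\alpha$ is a \emph{kernel} of a set $Y$ of sections if there are $f_1,\ldots,f_{\ell^2}\in Y$, called \emph{petals}, with $f_u\cap f_{u'}=\alpha$ for all $u\ne u'$. We allow the petals to coincide when $\alpha$ is itself a section. Let $\Ker^j_\gamma(Y)$ be the set of kernels $\alpha\supseteq\gamma$ of $Y$ with $|\alpha\setminus\gamma|\le j$.

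The first lemma is a version of the argument of Erd\H{o}s and Rado \cite{er60}. What matters is that the bound does not depend on the length of the chain.

\begin{lemma}\label{chain}
Let $\mathcal Y$ be a family of sets of sections containing $\gamma$, and suppose that $\mathcal Y$ is linearly ordered by inclusion. Then there is a set $P$ of at most $(\ell^2|A|)^{j+1}$ partial sections $\beta\supseteq\gamma$, each with $|\beta\setminus\gamma|=j+1$, such that
\[
Y\subseteq\up{\Ker^j_\gamma(Y)}\cup\up{P}\quad\text{for all }Y\in\mathcal Y.
\]
\end{lemma}

\begin{proof}
Let $L$ be the union of the sets $Y\setminus\up{\Ker^j_\gamma(Y)}$ for $Y\in\mathcal Y$. We claim that $\Ker^j_\gamma(L)$ is empty. Otherwise take $\alpha$ in it, with petals $f_u\in Y_u\setminus\up{\Ker^j_\gamma(Y_u)}$. Choose $u$ such that $Y_u$ is largest. All the petals lie in $Y_u$, so $\alpha\in\Ker^j_\gamma(Y_u)$. This contradicts $\alpha\subseteq f_u$.

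Now let $\alpha\supseteq\gamma$ and $|\alpha\setminus\gamma|\le j$. By the claim, a sequence of members of $L$ that contain $\alpha$ and meet pairwise in $\alpha$ has length less than $\ell^2$. Take a maximal such sequence. Every $f\in L$ that contains $\alpha$ meets one of its members outside $\alpha$. So $f$ contains one of at most $\ell^2|A|$ one-point extensions of $\alpha$. Starting from $\gamma$ and applying this $j+1$ times, we obtain $P$ with $L\subseteq\up{P}$.
\end{proof}

The second lemma says that a random colouring plays Duplicator's moves on many petals. Safety refers to the game $G^k_{w,h}(A,B)$. Put $\rho=|B|^{-w}/2$, and let $\eta(m)$ be $e^{-\rho\ell/4}$ times the number of positions of the game. Then $\eta(m)$ tends to $0$ faster than any inverse polynomial.

\begin{lemma}\label{petals}
Let $f_1,\ldots,f_n$, where $n\ge\ell$, be sections that meet pairwise in $\alpha$. Let $\beta_u\subseteq f_u$ and $|\beta_u\setminus\alpha|\le w$ for each $u$. Then all colourings $g$ outside a set of probability at most $\eta(m)$ have the following property. If $\pi$ is a safe position of height less than $h$ whose top contains $g[\alpha]$, then for at least $\rho n$ indices $u$ there is a safe position $(\pi,q)$ with $g[\beta_u]\subseteq q$.
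\end{lemma}

\begin{proof}
Fix a safe $\pi$ of height less than $h$, and let $q_u$ be a safe answer to the extension move $\dom(\beta_u\setminus\alpha)$. The sets $\beta_u\setminus\alpha$ are disjoint. So the events $g[\beta_u\setminus\alpha]\subseteq q_u$ are independent, and each has probability at least $2\rho$. By the Chernoff bound, the probability that fewer than $\rho n$ of them occur is at most $e^{-\rho n/4}$. If the $u$-th event occurs and the top of $\pi$ contains $g[\alpha]$, then $g[\beta_u]\subseteq q_u$. Now sum over all $\pi$.
\end{proof}

\subsection{Soundness of the Game}

We approximate an expression by a set $T$ of small partial sections. Almost every section that makes the expression true will contain a member of $T$. In the other direction, almost every colouring that is safe on a member of $T$ will make the expression true.

\begin{lemma}\label{main}
For all $d,C\in\mathbb N$ there is $w(d,C)$ such that the following holds for all $A$, $B$, $h$, all $w\ge w(d,C)$ and all sufficiently large $m$.

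Let $e$ be an $m$-bounded expression of depth at most $d$, and let $\gamma$ be a partial section. For each free recursion variable $Z$ of $e$, let $T_Z$ be a set of partial sections $\beta$ with $|\beta\setminus\gamma|\le k$. Then there are a set $T$ of partial sections $\alpha\supseteq\gamma$ with $|\alpha\setminus\gamma|\le w(d,C)$, and a set $G$ of colourings, such that:
\begin{description}
\item[(a)] Writing $\nu_f=\{Z:f\in\up{T_Z}\}$, we have
\[
\mu_\gamma\{f:e(D_f,\nu_f)=1\text{ and }f\notin\up{T}\}\le m^{-C}.
\]
\item[(b)] Let $g\notin G$ and $\alpha\in T$. Let $\pi$ be a safe position of height at most $h-2d$ whose top contains $g[\alpha]$. Suppose that $\nu$ is \emph{closed above $\pi$}, meaning that $Z\in\nu$ whenever $\beta\in T_Z$ and $g[\beta]$ is contained in the top of a safe position that has $\pi$ as an initial segment. Then $e(D^g,\nu)=1$.
\item[(c)] $G$ has probability at most $m^N\eta(m)$, where $N$ does not depend on $m$, $e$, $\gamma$ or the $T_Z$.
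\end{description}
\end{lemma}

\begin{proof}
We use induction on $d$. Put $C'=C+c+2k+3$ and $J=\lceil 2(C+1)/\varepsilon\rceil$. Let $w(d,C)$ be the maximum of $C$, $J(k+1)$, the arities in $\tau$ and, if $d>0$, $w(d-1,C')$. The induction hypothesis is always used with $d-1$ and $C'$.

The set $G$ will be the union of the exceptional sets from our applications of the induction hypothesis and of Lemma \ref{petals}. These applications do not depend on $g$, $\pi$ or $\nu$. There are polynomially many of them, since there are only $(m+1)^{|A|}$ partial sections. This gives (c). Note also that if $\nu$ is closed above $\pi$, then it is closed above every position that begins with $\pi$.

\medskip
\noindent\textbf{1. Depth zero.} For $e=0$ take $T=\emptyset$, and for $e=1$ take $T=\{\gamma\}$.

Let $e$ be $R\tuple v$, and let $\alpha$ consist of $\gamma$ and the entries of $\tuple v$. If $\alpha$ is a partial section and $\tuple v$ projects into $R^A$, take $T=\{\alpha\}$; otherwise take $T=\emptyset$. Here (b) holds because the top of a safe position is a partial homomorphism.

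For $e=Z$, let $T$ consist of the partial sections of the form $\gamma\cup\beta$ with $\beta\in T_Z$. Here (b) holds because $\nu$ is closed above $\pi$. In all these cases the set in (a) is empty.

\medskip
\noindent\textbf{2. Gates.} Let $e=\Th_\theta(e_i:i\in I)$. The induction hypothesis gives a set $T_i$ for each $e_i$. Let $Y$ be the set of sections $f\supseteq\gamma$ that lie in $\up{T_i}$ for at least $\theta$ indices $i$, and put $T=\Ker^C_\gamma(Y)$. By Lemma \ref{chain} with $\mathcal Y=\{Y\}$, the set in (a) has measure at most
\[
m^c\,m^{-C'}+(\ell^2|A|/m)^{C+1}\le m^{-C}.
\]

To prove (b), fix petals $f_1,\ldots,f_{\ell^2}\in Y$ for $\alpha\in T$. For each $u$ choose a set $I_u\subseteq I$ of size $\theta$, and for each $i\in I_u$ choose $\beta_{u,i}\in T_i$ with $\beta_{u,i}\subseteq f_u$. By the induction hypothesis,
\begin{equation}\label{child}
\text{if $(\pi,q)$ is safe and $g[\beta_{u,i}]\subseteq q$, then }e_i(D^g,\nu)=1.
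\end{equation}
Call $i$ \emph{frequent} if it belongs to at least $\ell$ of the sets $I_u$, and \emph{rare} otherwise. For a frequent $i$, apply Lemma \ref{petals} to the $\beta_{u,i}$ with $i\in I_u$. By (\ref{child}), $e_i$ is true. So we are done if there are at least $\theta$ frequent indices.

Suppose there are only $\theta-\delta$ of them, where $\delta>0$. Then every $I_u$ has at least $\delta$ rare members. Since $f_u$ has $2^{|A|}$ subsets, some $\beta_u$ equals $\beta_{u,i}$ for at least $2^{-|A|}\delta$ rare $i\in I_u$. Apply Lemma \ref{petals} to these $\beta_u$. By (\ref{child}), there are at least $\rho\ell^2\,2^{-|A|}\delta$ pairs $(u,i)$ such that $i\in I_u$ is rare and $e_i$ is true. A rare index occurs in fewer than $\ell$ pairs. Hence at least $\rho\ell\,2^{-|A|}\delta$ rare arguments are true, and for large $m$ this is at least $\delta$. So $e$ is true.

\medskip
\noindent\textbf{3. Systems.} Let $e=[\lambda\;Z_1=e_1,\ldots,Z_s=e_s]$. We first approximate the stages relative to an arbitrary partial section $\gamma'\supseteq\gamma$.

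Put $T^0_i=\emptyset$ if $\lambda=\lfp$, and $T^0_i=\{\gamma'\}$ if $\lambda=\gfp$. Suppose that $T^t_1,\ldots,T^t_s$ are defined and $t<s$. Apply the induction hypothesis to $e_i$ and $\gamma'$, with these sets for $Z_1,\ldots,Z_s$ and with the given $T_Z$ for the other variables. Call the resulting set $\widehat T^t_i$. Put
\[
Y^t_i=\bigcup_{t'\le t}\up{\widehat T^{t'}_i}\ \text{ if }\lambda=\lfp,\qquad
Y^t_i=\bigcap_{t'\le t}\up{\widehat T^{t'}_i}\ \text{ if }\lambda=\gfp,
\]
and let $T^{t+1}_i=\Ker^k_{\gamma'}(Y^t_i)$. Finally put $T(\gamma')=T^s_1$.

Let $\Err(\gamma')$ be the union of the sets in (a) for these $s^2$ applications. For each $i$ the sets $Y^t_i$ form a chain. Let $P(\gamma')$ be the union of the $s$ sets that Lemma \ref{chain} gives for these chains, with $j=k$. Then
\begin{equation}\label{bounds}
\mu_{\gamma'}(\Err(\gamma'))\le m^{-C-1},\qquad
|P(\gamma')|\le s(\ell^2|A|)^{k+1}\le m^{k+1-\varepsilon/2}.
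\end{equation}

Let $f\supseteq\gamma'$ lie outside $\Err(\gamma')\cup\up{P(\gamma')}$. We show by induction on $t$ that if $Z_i$ belongs to stage $t$ of the system on $(D_f,\nu_f)$, then $f\in\up{T^t_i}$. This is clear for $t=0$. Let $Z_i$ belong to stage $t+1$. By monotonicity, $e_i$ is true under $\nu_f\cup\{Z_j:f\in\up{T^t_j}\}$, so $f\in\up{\widehat T^t_i}$. If $\lambda=\gfp$, then $Z_i$ belongs to all earlier stages too, and the same argument applies to every $t'\le t$. In both cases $f\in Y^t_i$. As $f\notin\up{P(\gamma')}$, we get $f\in\up{T^{t+1}_i}$. In particular,
\begin{equation}\label{cover}
f\supseteq\gamma'\text{ and }e(D_f,\nu_f)=1\ \Longrightarrow\
f\in\up{T(\gamma')}\cup\Err(\gamma')\cup\up{P(\gamma')}.
\end{equation}

The set $\up{P(\gamma')}$ may have measure $m^{-\varepsilon/2}$, which is too much to discard. We therefore repeat the construction inside it. Let
\[
\Gamma_0=\{\gamma\},\qquad\Gamma_{j+1}=\bigcup_{\gamma'\in\Gamma_j}P(\gamma'),\qquad
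T=\bigcup_{j<J}\ \bigcup_{\gamma'\in\Gamma_j}T(\gamma').
\]
A member of $\Gamma_j$ has exactly $j(k+1)$ points outside $\gamma$. So a member of $T$ has fewer than $J(k+1)$ such points, and by (\ref{bounds}),
\[
\sum_{\gamma'\in\Gamma_j}\mu_\gamma(\up{\{\gamma'\}})\le m^{-j\varepsilon/2}.
\]
By (\ref{cover}), every section in the set in (a) lies in $\up{\Gamma_J}$, or in $\Err(\gamma')$ for some $\gamma'\in\Gamma_j$ with $j<J$. That set therefore has measure at most $m^{-J\varepsilon/2}+Jm^{-C-1}\le m^{-C}$. This proves (a).

For (b), let $\alpha\in T(\gamma')$, and let $g$, $\pi$ and $\nu$ be as in the statement. The top of $\pi$ contains $g[\gamma']$. Let $\nu^t$ be stage $t$ of the system on $(D^g,\nu)$. We prove by induction on $t$:
\begin{quote}
$(*)_t$\quad If $\beta\in T^t_i$, and $g[\beta]$ is contained in the top of a safe position $\pi'$ that begins with $\pi$, then $Z_i\in\nu^t$.
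\end{quote}
Then (b) follows by taking $t=s$, $i=1$, $\beta=\alpha$ and $\pi'=\pi$.

The case $t=0$ is trivial for both values of $\lambda$. Let $\beta\in T^{t+1}_i$, and let $\pi'$ be given. We first find a safe position $(\pi,q)$ with $g[\beta]\subseteq q$. If $\pi'=\pi$, let Spoiler make the extension move with $U=\emptyset$. Otherwise let him return to the last entry of $\pi$, keeping $K=\dom(\beta\setminus\gamma')$. This is legal since $|K|\le k$. The new top contains $g[\beta]$ because the top of $\pi$ contains $g[\gamma']$.

Now $\beta$ is a kernel of $Y^t_i$. Each of its petals contains a member of some $\widehat T^{t'}_i$, where $t'\le t$ if $\lambda=\lfp$, and $t'=t$ if $\lambda=\gfp$. Fix such members and apply Lemma \ref{petals} to them, at the position $(\pi,q)$. We obtain one of them, say $\widehat\beta\in\widehat T^{t'}_i$, and a safe position $(\pi,q,q')$ with $g[\widehat\beta]\subseteq q'$. Its height is at most $h-2(d-1)$. By $(*)_{t'}$ and the assumption on $\nu$, the set $\nu\cup\nu^{t'}$ is closed above this position, with respect to the sets used to define $\widehat T^{t'}_i$. The induction hypothesis for $e_i$ gives $e_i(D^g,\nu\cup\nu^{t'})=1$. Hence $Z_i\in\nu^{t'+1}\subseteq\nu^{t+1}$, as required.
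\end{proof}

\begin{proposition}\label{expr}
For every $d$ there are $w$ and $h$ such that the following holds. If Duplicator wins $G^k_{w,h}(A,B)$ and $m$ is sufficiently large, then every $m$-bounded expression of depth at most $d$, without free recursion variables, that is true on all the models $D_f$ is true on some model $D^g$.
\end{proposition}

\begin{proof}
Let $w=w(d,1)$ and $h=2d+1$. Apply Lemma \ref{main} with $C=1$ and $\gamma=\emptyset$. Then $\up{T}$ has measure at least $1-1/m$. If $\emptyset$ were not a kernel of $\up{T}$, then by Lemma \ref{chain} with $j=0$ this measure would be at most $\ell^2|A|/m$. So $\emptyset$ is a kernel. Choose a member of $T$ in each petal, and apply Lemma \ref{petals}. For large $m$, some colouring $g$ avoids both $G$ and the exceptional set of that lemma. Since $(\emptyset)$ is safe, there are $\alpha\in T$ and a safe position of height $1$ whose top contains $g[\alpha]$. By Lemma \ref{main}(b), the expression is true on $D^g$.
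\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Let $M$ have $n$ elements, put $m=\lfloor n/|A|\rfloor$, and identify $V$ with a subset of $\dom(M)$. Extend the models $D_f$ and $D^g$ to $\dom(M)$ by isolated points. We still have $A\to D_f$ and $D^g\to B$.

Unfold $\phi$ over $M$ into an expression. Built-in literals become constants. Input atoms become input variables, or $0$ if they mention a point outside $V$. Connectives and quantifiers, including counting quantifiers, become gates. A fixed point formula, under given values of its parameters, becomes a system with one equation for each ground atom $S_i\tuple a$ of the variables that it binds.

Each system has $O(n^k)$ equations. The depth is bounded by some $d$, and the gates have $O(n^{c-1})$ arguments, where $d$ and $c$ depend only on $\phi$. So for large $n$ the expression is $m$-bounded with $\varepsilon=1/2$. Take $w$ and $h$ from Proposition \ref{expr}. Then $\phi$ is false on some $(M,D_f)$ or true on some $(M,D^g)$, and in either case the required implication holds.
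\end{proof}

\section{The Arity Hierarchy is Strict}\label{sec:strict}

An \emph{$r$-walk} in a directed graph is a finite or infinite sequence $x_0,x_1,\ldots$ of vertices such that $(x_i,x_j)$ is an edge whenever $i<j\le i+r$. Homomorphisms map $r$-walks to $r$-walks. A finite graph has an infinite $1$-walk exactly when it has a cycle, which is the first example of an $\INCL$-definable property worked out in \cite{gh13}.

The next proposition uses the parity construction of Cai, F\"urer and Immerman \cite{cfi92} on a power of a path. Powers of paths are used in a similar way, for an arity lower bound on first-order operators, in \cite{calculus26}.

\begin{proposition}\label{strategy}
For all $k$, $w$ and $h$ there are directed graphs $A$ and $B$ such that $A$ has an infinite $(k+1)$-walk, $B$ has none, and Duplicator wins $G^k_{w,h}(A,B)$.
\end{proposition}

\begin{proof}
Put $r=k+1$. We may assume that $w\ge r$. Let $L=(2w+2)^{h+1}$, so that $L>2r+1$. The graph $A$ has vertices $0,\ldots,L-1$, and $(a,a')$ is an edge if $a'-a$ is congruent to one of $1,\ldots,r$ modulo $L$. Going around $A$ in steps of $1$ gives an infinite $r$-walk.

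Let $P$ be the undirected graph on the same vertices whose edges are the pairs with $0<|a-a'|\le r$. The vertices of $B$ are the pairs $(a,F)$, where $F$ is a set of edges of $P$ incident with $a$, and $|F|$ is odd exactly when $a=0$. There is an edge from $(a,F)$ to $(a',F')$ if $(a,a')$ is an edge of $A$, and $\{a,a'\}$ belongs to both or to neither of $F$ and $F'$.

An $r$-walk in $B$ projects to an $r$-walk in $A$, whose steps lie in $\{1,\ldots,r\}$. Since $L>2r$, induction on $j\le r$ shows that any $j$ consecutive steps add up to at most $r$. So if the walk has at least $r$ steps, all of them equal $1$. An infinite $r$-walk would therefore pass consecutively through vertices $(0,F_0),\ldots,(L-1,F_{L-1})$. Every edge of $P$ would lie in two of the sets $F_a$ or in none. This is impossible, because $\sum_a|F_a|$ is odd.

We now describe Duplicator's strategy. For a set $F$ of edges of $P$, let $F_a$ be the set of its members incident with $a$. Say that $F$ has its \emph{defect at $v$} if $(a,F_a)$ is a vertex of $B$ exactly when $a\ne v$. The empty set has its defect at $0$. Taking the symmetric difference with a path from $v$ to $v'$ moves the defect from $v$ to $v'$, and changes $F_a$ only for $a$ on the path.

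A partial map $p$ is \emph{explained in} an interval $I$ if $I\cap\dom(p)=\emptyset$ and there is an $F$, with its defect in $I$, such that $p(a)=(a,F_a)$ for all $a\in\dom(p)$. Such a map is a partial homomorphism. In a position $(p_0,\ldots,p_j)$, Duplicator keeps intervals $I_0\supseteq\cdots\supseteq I_j$ such that
\[
|I_i|\ge(2w+2)^{h+1-i}\quad\text{and}\quad p_i\text{ is explained in }I_i.
\]
She starts with $I_0=\{0,\ldots,L-1\}$. Note that if $|I|\ge 2w$, then after at most $w$ points are removed from $I$, an interval of size at least $|I|/(2w+2)$ remains.
\begin{description}
\item[Extension:] Given $U$, she chooses a long enough interval $I_{j+1}\subseteq I_j\setminus U$. She takes a set $F$ that explains $p_j$ and moves its defect into $I_{j+1}$ along a path inside $I_j$. She answers $a\mapsto(a,F_a)$, using the new $F$.
\item[Return:] Given $i$ and $K$, she chooses a long enough interval $I_{i+1}\subseteq I_i\setminus K$. Let $F$ explain $p_j$. Its defect lies in the old interval $I_j$, which is contained in $I_i\setminus K$. Since $|K|<r$, consecutive members of $I_i\setminus K$ differ by at most $r$, so this set is connected in $P$. She moves the defect into $I_{i+1}$ along a path inside $I_i\setminus K$. The path avoids $\dom(p_i)\cup K$, so the new top is explained in $I_{i+1}$.\qedhere
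\end{description}
\end{proof}

\begin{theorem}\label{fp-strict}
Let $\phi$ be an $\NFP^k$-sentence with one binary input symbol and any built-in signature $\sigma$. Then on every sufficiently large $\sigma$-model, $\phi$ fails to define the property that the input graph has an infinite $(k+1)$-walk.
\end{theorem}

\begin{proof}
Take $w$ and $h$ from Theorem \ref{transfer}, and $A$ and $B$ from Proposition \ref{strategy}. The resulting graph $D$ has an infinite $(k+1)$-walk and $D'$ has none. But if $\phi$ accepts $D$, then it accepts $D'$.
\end{proof}

The exponent here is sharp. A system with $n^{k+1}$ equations defines the property on $n$ vertices. By Proposition \ref{expr}, no bounded nesting of systems with $n^{k+1-\varepsilon}$ equations and of gates with polynomially many arguments does.

\begin{corollary}\label{datalog}
For every $k$ there is a linear Datalog program of arity $k+1$, with one binary and two unary input symbols, that is not equivalent to any $\NFP^k$-sentence, whatever built-in relations are allowed. Hence the arity hierarchies of Datalog, of negation-free transitive closure logic and of $\NFP$ are strict at every level on ordered models of this signature.
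\end{corollary}

\begin{proof}
Let $r=k+1$ and consider the program
\begin{align*}
Wx_1\ldots x_r&\leftarrow Sx_1\land\textstyle\bigwedge_{1\le i<j\le r}Ex_ix_j,\\
Wx_1\ldots x_r&\leftarrow Wx_0\ldots x_{r-1}\land\textstyle\bigwedge_{0\le i<r}Ex_ix_r,\\
\mathit{Goal}&\leftarrow Wx_1\ldots x_r\land Tx_r.
\end{align*}
It says that an $r$-walk with at least $r$ terms leads from $S$ to $T$, which can also be expressed by a transitive closure on $r$-tuples. In Proposition \ref{strategy}, put $S^A=\{0\}$ and $T^A=\{L-1\}$, and let $S^B$ and $T^B$ consist of the vertices over $0$ and $L-1$. Duplicator's strategy still wins, and the program accepts $A$. It rejects $B$: an $r$-walk with fewer than $r$ steps advances by at most $r$, and a longer one from $S$ to $T$ is excluded by the parity argument. Now apply Theorem \ref{transfer}.
\end{proof}

We return to Inclusion Logic. For $r\ge 2$, consider the $\INC{r}$-formula
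\[
\phi_r(u,v):=\exists x_0\ldots\exists x_r\Big(\bigwedge_{i<j}x_ix_j\subseteq uv\ \land\ x_1\ldots x_r\subseteq x_0\ldots x_{r-1}\Big).
\]
A nonempty team $X$ satisfies $\phi_r$ if and only if the graph $X(uv)$ has an infinite $r$-walk. Indeed, given a walk, extend every assignment by all blocks of $r+1$ consecutive terms. Conversely, the first conjunct makes every value of $x_0\ldots x_r$ an $r$-walk, and the second lets us prolong it indefinitely.

\begin{theorem}\label{inc-strict}
Let $k\ge 1$, and let $\psi(u,v)$ be an $\INC{k}$-formula over any signature. Then every sufficiently large model of that signature has a team that satisfies exactly one of $\psi$ and $\phi_{k+1}$. In particular, for formulas with two free variables,
\[
\INC{1}<\INC{2}<\INC{3}<\cdots
\]
on every class of ordered models that contains arbitrarily large members.
\end{theorem}

\begin{proof}
Suppose that $\psi$ and $\phi_{k+1}$ agree on all teams on $M$. A graph has an infinite $(k+1)$-walk exactly when some nonempty set of its edges has one. So by Lemma \ref{translation}, $\psi^\diamond$ defines this property on $M$. By Theorem \ref{fp-strict}, the size of $M$ is bounded.
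\end{proof}

\begin{theorem}\label{unary}
On ordered models with one binary function symbol, the hierarchy $\INC{k}$, $k\ge 1$, is strict at every level for formulas with one free variable. This remains true with further built-in relations.
\end{theorem}

\begin{proof}
For a finite set $V$, let $M_V$ have domain $V\times V$ and the operation $(a,a')\ast(b,b')=(a,b)$. A team $X$ with domain $\{u\}$ is then a graph $X(u)$ on $V$. Let $r=2k+1$. In $\phi_r$, replace each atom $x_ix_j\subseteq uv$ by $x_i\ast x_j\subseteq u$, and replace the last atom by the $(k+1)$-ary atom
\[
(x_1\ast x_2)\ldots(x_{r-2}\ast x_{r-1})\,x_r\ \subseteq\ (x_0\ast x_1)\ldots(x_{r-3}\ast x_{r-2})\,x_{r-1}.
\]
A nonempty $X$ satisfies the new formula exactly when $X(u)$ has an infinite $r$-walk. In one direction, read the walk off the first coordinates of the $x_i$. In the other, represent the vertex $a$ by $(a,a)$.

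Suppose that $\psi(u)\in\INC{k}$ is equivalent to this formula on some expansion of each $M_V$. Unfold $\psi^\diamond$ as in the proof of Theorem \ref{transfer}, reading its input atoms as edges on $V$. The depth and the exponent of the gate size depend only on $\psi$, and the systems have $O(|V|^{2k})$ equations. For $V=A\times\{1,\ldots,m\}$, this contradicts Propositions \ref{expr} and \ref{strategy} with $2k$ in place of $k$.
\end{proof}

For constraint satisfaction problems the game is complete as well as sound. Feder and Vardi \cite{fv03} showed that inequality and input negation can be removed from Datalog programs for homomorphism-closed queries. For these problems we can remove all built-in relations from a negation-free definition, and keep the arity. Given $\tau$-models $B\to B'$, say that a sentence \emph{solves} $(B,B')$ if it is false on the inputs $D$ with $D\to B$ and true on those with $D\not\to B'$. The ordinary constraint satisfaction problem is the case $B=B'$.

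\begin{theorem}\label{csp}
Suppose that an $\NFP^k$-sentence $\phi$ solves $(B,B')$ on arbitrarily large $\sigma$-models. Then $(B,B')$ is solved on all finite inputs by an $\NFP^k$-sentence that uses no built-in symbols, no inequality, and no operations other than $\land$, $\lor$, $\exists$ and least fixed points.
\end{theorem}

\begin{proof}
Take $w$ and $h$ from Theorem \ref{transfer}. If $A\to B$, then Duplicator wins $G^k_{w,h}(A,B)$. If $A\not\to B'$, then Spoiler wins. Otherwise the theorem gives $D\not\to B'$, on which $\phi$ is true, and hence $D'\to B$, on which $\phi$ is also true. So it suffices to express that Spoiler wins. We do this in the manner of the canonical Datalog programs of \cite{fv98}.

Describe a position of height $j$ by a list $\Pi=(\tuple x_1,\tuple b_1;\ldots;\tuple x_j,\tuple b_j)$ of tuples of variables and their values in $B$; the first $i$ blocks describe $p_i$. Let $\chi_\Pi$ be the disjunction of equalities and $\tau$-atoms which says that $\Pi$ does not describe a partial homomorphism. Take a relation variable $S^i_{\tuple c}$ of arity $|\tuple c|$ for each $i<h$ and each tuple $\tuple c$ from $B$ with $|\tuple c|\le k$. By downward recursion on $j$, define
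\[
\omega_\Pi:=\chi_\Pi\ \lor\ \bigvee_{i<j}\ \bigvee_{(\tuple y,\tuple c)}S^i_{\tuple c}\,\tuple y\ \lor\
\bigvee_{n\le w}\exists z_1\ldots\exists z_n\bigwedge_{\tuple b\in B^n}\omega^*_{\Pi;\tuple z,\tuple b}.
\]
Here $(\tuple y,\tuple c)$ ranges over the lists of at most $k$ variables of $\Pi$ with their values, and the last disjunct is omitted if $j=h$. The star means that the variables $S^j_{\tuple c}$ are interpreted by the least fixed point of the system $S^j_{\tuple c}\,\tuple v\leftarrow\omega_{\Pi;\tuple v,\tuple c}$.

By downward induction, $\omega_\Pi$ says that Spoiler can force either a win, or a return to a level $i<j$ whose kept elements and values satisfy $S^i$. Indeed, the stages of the least fixed point count the returns to level $j$ that he needs for this. For the empty list $\Pi$ we obtain the required sentence.
\end{proof}

\section{Sentences and Fragments of $\PTIME$}\label{sec:sentences}

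We say that the \emph{sentence hierarchy collapses} if, for some $k$, every $\INCL$-sentence is equivalent to an $\INC{k}$-sentence on ordered directed graphs. A \emph{first-order oracle} is a first-order definable class of ordered directed graphs; queries to it are adjacency matrices.

\begin{theorem}\label{sentences}
The sentence hierarchy collapses if and only if there is a constant $c$ such that every $\PTIME$ class of ordered directed graphs is decidable in time $O(n^c)$ by a Turing machine with some first-order oracle.
\end{theorem}

\begin{proof}
Suppose that the hierarchy collapses at level $k\ge 2$. By Theorem \ref{gh}(a) and Lemma \ref{translation}, each $\PTIME$ class is defined by a first-order statement about the greatest fixed point of one first-order system of arity at most $k$. The iteration has $O(n^k)$ stages. Each stage needs $O(n^k)$ first-order questions about the input, the current relations and one tuple. These data, with a tag for the question, can be coded by an ordered incidence graph with $O(n^k)$ vertices, in which they are first-order interpretable. So one first-order oracle answers all the questions, and the exponent of the running time depends only on $k$.

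Conversely, let $c$ be as in the statement, and consider such an oracle machine. Replace it by a one-tape machine that, for large $n$, halts in fewer than $n^{c'}$ steps, where $c'$ depends only on $c$. We may require it to write each query on a separate track, with the vertices numbered by $(c+1)$-tuples of elements and the entry for $(\tuple u,\tuple v)$ in cell number $\tuple u\tuple v$. Let $R\tuple t\tuple p a$ mean that at time $\tuple t$ the cell $\tuple p$ holds the symbol $a$. Symbols include the state, and they are coded by the first elements of the order. Thus $R$ has arity $2c'+1$.

The first row of this table is first-order definable from the input. Every later row is first-order definable from the preceding one, including at query steps. Let $\eta_0(R,\tuple t\tuple p a)$ be the resulting formula. We make it positive in $R$ by expressing that a cell does not hold a symbol as the statement that it holds a different one. The true table is a fixed point of $\eta_0$. By monotonicity and induction on time, every relation contained in its image under $\eta_0$ is contained in the true table.

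Let $\eta_1$ be the conjunction of $\eta_0$ with the statement that $R$ contains an accepting symbol. The greatest fixed point of $\eta_1$ is nonempty exactly when the machine accepts. By Theorem \ref{gh}(b), this is expressible in $\INC{2c'+1}$. The finitely many small graphs can be handled by a first-order sentence.
\end{proof}

We recall from \cite{fg06} that $\FPT\subseteq\Wone\subseteq\AW\subseteq\XP$, and that first-order model checking on graphs, parameterized by the length of the sentence, is complete for $\AW$ under fpt-reductions. None of the separations in the next corollary is known.

\begin{corollary}\label{consequences}
(a) If the sentence hierarchy does not collapse, then $\AW\ne\XP$, and hence $\Wone\ne\XP$.

(b) If it collapses, then $\PTIME\ne\PSPACE$ and $\FPT\ne\AW$.
\end{corollary}

\begin{proof}
(a) Consider the problem whether a machine $\mathcal M$ accepts a given ordered graph within $n^j+j$ steps, with parameter $|\mathcal M|+j$. It is in $\XP$. If $\AW=\XP$, it has an fpt-reduction to first-order model checking. For fixed $\mathcal M$ and $j$, the reduction takes time $O(n^c)$, where $c$ depends on neither, and it outputs one of finitely many sentences. These can be merged into one first-order oracle by tagging the queries. By Theorem \ref{sentences}, the hierarchy collapses.

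(b) First-order oracles are decidable in logarithmic space. So by Theorem \ref{sentences}, collapse puts all of $\PTIME$ within one polynomial space bound, and the space hierarchy theorem gives $\PTIME\ne\PSPACE$. If $\FPT=\AW$, then all first-order oracles are decidable in polynomial time of one fixed degree. Collapse would then give the same for all of $\PTIME$, contrary to the time hierarchy theorem.
\end{proof}

\section{Conclusions and Further Work}

We have shown that no order, arithmetic or other built-in relation can make up for one missing argument place in an inclusion atom, even for properties of binary teams. The same holds for the recursively defined relations of negation-free fixed point logic. In both cases the lower bound comes from a game on unordered models.

The restriction on negation marks the limit of these results. Separating the arities of $\LFP$ on ordered models would separate $\mathsf{LOGSPACE}$ from $\PTIME$ \cite{imhof96}, and separating those of Inclusion Logic sentences would separate $\Wone$ from $\XP$.

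Two questions seem more accessible. Lemma \ref{chain} needs the stages of a recursion to form a chain. Does Theorem \ref{fp-strict} extend to the iteration of a negation-free operator from an arbitrary definable starting point, for polynomially many steps? And does Theorem \ref{csp} extend from finite templates to $\omega$-categorical ones?

\end{document}
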